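\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title[Exact mirror symmetry and uniform double scaling for $X_p$]{Exact open-closed mirror symmetry and uniform double scaling for $\mathcal{O}_{\mathbb{P}^1}(p-1)\oplus\mathcal{O}_{\mathbb{P}^1}(-p-1)$}
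\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_p$ be the total space of $\mathcal{O}_{\mathbb{P}^1}(p-1)\oplus\mathcal{O}_{\mathbb{P}^1}(-p-1)$, $p\geq2$. Guo, Xu and Zhang proved mirror symmetry, a polynomial structure and a double-scaling limit for its Gromov--Witten potentials in each fixed genus. We treat all genera at once. We obtain difference equations that deform the mirror map and the mirror curve and determine the open-closed partition function exactly in the string coupling, for every framing. We prove that the closed double-scaling limit is uniform in the genus when the scaling variable is a period of the mirror curve, and that the limit of the all-genus sum is given by the tritronqu\'ee solution of Painlev\'e~I. We also find the large-genus asymptotics of the closed invariants, uniformly over all degrees, and of the open invariants of fixed winding when the ratio of genus to degree is bounded.
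\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Mirror symmetry describes the Gromov--Witten (GW) potentials of a Calabi--Yau threefold one genus at a time. Such a description says little about large genus, or about the sum over all genera. A basic test case for these questions is the family of local curves
\[
X_p=\operatorname{Tot}\bigl(\mathcal{O}_{\mathbb{P}^1}(p-1)\oplus\mathcal{O}_{\mathbb{P}^1}(-p-1)\bigr),\qquad p\geq2 .
\]
Caporaso--Griguolo--Mari\~no--Pasquetti--Seminara~\cite{CGMPS07} found a critical point of their potentials and conjectured that it is governed by pure two-dimensional gravity.

Mari\~no~\cite{Mar08} proposed a mirror curve for $X_p$, and Eynard~\cite{Eyn08} derived the closed potentials from it. Recently Guo--Xu--Zhang~\cite{GXZ26} proved open-closed mirror symmetry for nonexceptional framings, the polynomial structure of the potentials, and the double-scaling limit. The genus is fixed in these results, as it is in the large-degree asymptotics for the projective plane~\cite{GTX26}. For $X_p$ in large genus there are the instanton predictions of Mari\~no--Schiappa--Weiss~\cite{MSW08} and the numerical study of Couso-Santamar\'ia--Schiappa--Vaz~\cite{CSV16}.

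In this paper we give a form of mirror symmetry for $X_p$ that is exact in the string coupling, and use it to remove the restriction to fixed genus.

\subsection{Main results}
We use the conventions of~\cite[Section~1]{GXZ26}. Let $N_{g,d}$ and $N^f_{g,d,\mu}$ be the closed and open invariants, where $f$ is the framing and the partition $\mu=(\mu_1,\dots,\mu_n)$ records the windings. We absorb signs by setting
\[
\N_{g,d}=(-1)^{g-1+(p+1)d}N_{g,d},\qquad
\N^f_{g,d,\mu}=(-1)^{g-1+(p+1)d}|\operatorname{Aut}\mu|\,N^f_{g,d,\mu}.
\]
Put $F_g=\sum_{d\geq1}\N_{g,d}\Q^d$ and $F^{(f)}_\mu=\sum_{g,d\geq0}\N^f_{g,d,\mu}\hbar^{2g-2+n}\Q^d$. The partition functions are
\[
Z=\exp\sum_{g\geq0}\hbar^{2g-2}F_g,\qquad
Z^{(f)}=Z\exp\sum_{\mu\neq\varnothing}\frac{F^{(f)}_\mu p_\mu}{|\operatorname{Aut}\mu|},
\]
where $\bp=(p_1,p_2,\dots)$ are power sums. The open invariants are polynomial in $f$, so we allow $f\in\mathbb C$. The mirror map and the mirror curve are
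\begin{equation}\label{eq:mirror}
\begin{gathered}
\Q=\bq(1-\bq)^{p^2-1},\qquad y=p\log(1-\bq z)-\log(1-z),\\
X=-(1-\bq)^{p+1}z(1-z)^{-f-1}(1-\bq z)^{pf-1}.
\end{gathered}
\end{equation}

The first result deforms~\eqref{eq:mirror} to finite coupling. Let $\q=e^\hbar$, $[k]=\q^{k/2}-\q^{-k/2}$, $\kappa_\rho=\sum_i\rho_i(\rho_i-2i+1)$, and
\[
Y(\Q)=\frac{Z(\q\Q)Z(\Q/\q)}{Z(\Q)^2},\qquad
\Psi(X;\Q)=\sum_{k\geq0}\Psi_k(\Q)X^k=\frac{Z^{(-1)}|_{p_k=X^k}}{Z}.
\]

\begin{introthm}\label{thm:exact}
The series $Y$ and $\Psi$ satisfy
\begin{align}
Y(\Q)&=1+\Q\prod_{i,j=1}^pY(\q^{i-j}\Q),\label{eq:Y}\\
\Psi(X;\q\Q)&=\Psi(X;\Q)+\q^{1/2}X\Q\,\Psi(X;\q^{p+1}\Q)\prod_{i=0}^{p-1}\prod_{j=0}^pY(\q^{j-i}\Q),\label{eq:PsiQ}\\
\Psi(\q X;\Q)&=\Psi(X;\q^{-p}\Q)+\q^{1/2}X\,\Psi(X;\q\Q)\prod_{j=0}^pY(\q^{-j}\Q),\label{eq:PsiX}
\end{align}
and are determined by these equations and $\Psi_0=1$. For every framing,
\begin{equation}\label{eq:det}
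Z^{(f)}=Z\sum_\rho\q^{(f+1)\kappa_\rho/2}\det\bigl(\Psi_{\rho_i-i+j}(\q^{(p+1)(1-j)}\Q)\bigr)_{i,j}\,s_\rho(\bp).
\end{equation}
Each $F^{(f)}_\mu$ is a polynomial in $\Q$ and finitely many $Y(\q^j\Q)$, with coefficients in $\mathbb Q[\q^{\pm1/2},\q^{\pm f},[1]^{-1},\dots,[|\mu|]^{-1}]$.
\end{introthm}

The critical point is $\bq=p^{-2}$, where $\Delta=(1-p^2\bq)/(1-\bq)$ vanishes. Let $\Q_c$ be the corresponding value of $\Q$. We parametrize $0<\Q<\Q_c$ by $\theta>0$ and define $\chi$, $L$ and $A$ by
\begin{equation}\label{eq:theta}
\frac1{\bq}=\chi(\theta)=\frac{\sinh^2(p\theta/2)}{\sinh^2(\theta/2)},\qquad
\Q=e^{-L(\theta)},\qquad A(\theta)=\int_0^\theta xL'(x)\,\rd x .
\end{equation}
The points $z_\pm=-\bq^{-1/2}e^{\pm(p+1)\theta/2}$ have the same image on the mirror curve, and $A$ is the period of $y\,\rd X/X$ between them (Remark~\ref{rem:node}).

By~\cite[Theorems~3.3 and~4.5, Corollary~4.6]{GXZ26}, for $g\geq2$ the function $\cP_g(\Delta)=\Delta^{5g-5}(F_g+\N_{g,0})$ is a polynomial in $\Delta$, and
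\begin{equation}\label{eq:GXZ}
\cP_g(0)=\frac{p^{6g-6}}{(p^2-1)^{2g-2}}F_g^{\mathrm{grav}},\qquad
F_g^{\mathrm{grav}}=\frac{\langle\tau_2^{3g-3}\rangle_g}{(3g-3)!}>0 .
\end{equation}
This is their closed double-scaling limit. The second result strengthens it in two ways. Put $\gamma=\sqrt{p^2(p^2-1)/2}$. Let $\su$ be Boutroux's tritronqu\'ee solution of $\su''=6\su^2-6s$, which is holomorphic and asymptotic to $-\sqrt s$ for large $s$ in closed subsectors of $|\arg s|<4\pi/5$; see~\cite{JK01}.

\begin{introthm}\label{thm:ds}
\textup{(i)} In the variable $A$, the limit is uniform in the genus:
\[
\lim_{\Q\uparrow\Q_c}\ \sup_{g\geq2}\left|\Bigl(\frac{25A^2}{48}\Bigr)^{g-1}\frac{F_g(\Q)}{F_g^{\mathrm{grav}}}-1\right|=0 .
\]
In contrast, as $\Delta\downarrow0$ with $g\geq2$ varying, $\cP_g(\Delta)/\cP_g(0)\to1$ if and only if $g\Delta\to0$.

\textup{(ii)} Let $\hbar=\ri\lambda$ with $\lambda\neq0$ real, and let $\varepsilon=(\gamma\lambda^2)^{2/5}$. The all-genus series $Y$ converges for $|\Q|\leq\Q_c$, and locally uniformly in $\Re s>0$,
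\[
\lim_{\lambda\to0}\ \gamma\varepsilon^{-1/2}\log\bigl((1-p^{-2})\,Y(\Q_ce^{-\varepsilon s})\bigr)=\su(s).
\]
\end{introthm}

Part (i) follows from the third result, which also holds far from the critical point. For $g,d\geq1$, let $\theta_{g,d}$ be the unique solution of $A(\theta)/\theta=2g/d$. With all functions evaluated at $\theta=\theta_{g,d}$, put
\[
E_{g,d}=\frac{\sqrt{\bq\Delta}\;(d/\theta)^{2g-3}\,e^{dL-2g}}{4\pi\sinh^2(\theta/2)\sqrt{2\pi(d\theta L'-2g)}},\qquad
M_{g,d}=(-1)^{(p+1)(d-1)}d^{2g-3}\N_{g,1}.
\]
Here $\N_{g,1}=(1-2g)B_{2g}/(2g)!$, with $B_{2g}$ the Bernoulli numbers. We define $\varphi^f_k(\theta)$ by expanding at $z=0$ in the coordinate $X$ of~\eqref{eq:mirror}:
\[
\varphi^f(X)=\sum_{k\geq1}\varphi^f_k(\theta)X^k=\log\frac{1-z/z_+}{1-z/z_-}.
\]

\begin{introthm}\label{thm:asym}
The following hold as $g\to\infty$, for any fixed $K>0$.

\textup{(i)} Uniformly over all $d\geq1$,
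\[
\N_{g,d}=E_{g,d}+M_{g,d}+o\bigl(E_{g,d}+|M_{g,d}|\bigr).
\]

\textup{(ii)} For fixed $f\in\mathbb C$ and $\mu\neq\varnothing$, uniformly over $d\geq g/K$,
\[
\N^f_{g,d,\mu}=d^{\,n}E_{g,d}\Bigl(\prod_{i=1}^n\frac{\varphi^f_{\mu_i}(\theta_{g,d})}{\theta_{g,d}}+o(1)\Bigr).
\]

\textup{(iii)} Let $\Q=e^{-L(\theta)}$. Put $t=L$ for odd $p$ and $t=L+\ri\pi$ for even $p$. Uniformly over $0<\theta\leq K$,
\[
F_g=(1+o(1))\,\cE_g+(-1)^{p+1}\N_{g,1}\operatorname{Li}_{3-2g}(e^{-t})+o\Bigl(\frac{\Gamma(2g-1)}{|2\pi t|^{2g}}\Bigr),
\]
where
\[
\cE_g=\frac{\Gamma(2g-\frac52)\,A^{5/2-2g}}{4\pi\sinh^2(\theta/2)\sqrt{2\pi\chi'(\theta)}}.
\]
For fixed $\Q\in(0,\Q_c)$, we have $F_g\sim\cE_g$ if and only if $A<2\pi|t|$.
\end{introthm}

The term $\cE_g$ has the one-instanton form predicted in~\cite{MSW08}. By (iii), it gives the large-genus behavior near $\Q_c$, but not for small $\Q$. In the open sector we do not treat $g/d\to\infty$ or windings that grow with $g$. In particular, we do not prove uniformity in $g$ for the limits of the differentials $\omega_{g,n}$ in~\cite[Theorem~4.5]{GXZ26}.

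Several ingredients have precedents. The identities behind Theorem~\ref{thm:exact} are standard for Toda tau functions; see~\cite{Oko00,Bri12,Tak19,Ali20} for related integrable structures. By~\eqref{eq:Y}, the series $\prod_{i=0}^{p}Y(\q^{i-p/2}\Q)$ solves the equation found by Astruc--Chapoton--Martinez--Reineke~\cite[Theorem~1.1]{ACMR25} for moduli of the $(p+1)$-Kronecker quiver. The Painlev\'e~I recursion occurs for labelled trees in the work of Janson--Chassaing~\cite{JC04}, and analytic double-scaling limits for matrix models go back to~\cite{FIK92}. Our comparison with an approximate solution in Section~\ref{sec:real} is close in spirit to the random walk method of~\cite{EFLW25}.

\subsection{Outline of the paper}
Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}. In Section~\ref{sec:ds} we read~\eqref{eq:Y} as an equation for labelled trees and prove Theorem~\ref{thm:ds}(ii). Section~\ref{sec:real} contains the main estimate, on the coefficients of large degree at real $\hbar$. In Section~\ref{sec:genus} we extract the genus and prove Theorems~\ref{thm:asym} and~\ref{thm:ds}(i). The positive constants $c,C$ depend only on $p$ and on parameters declared fixed.

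\section{Difference equations for the open-closed partition function}\label{sec:exact}

We first write $Z^{(-1)}$ as a sum of products of two Schur functions. Theorem~\ref{thm:exact} then follows from two determinant identities, because removing the first term of a geometric progression rescales it.

\subsection{The vertex formula}
We identify an alphabet with its sequence of power sums. Thus $a-x$ is obtained from $a$ by subtracting $x^k$ from the $k$-th power sum. The alphabet $\q^\varrho=(\q^{-1/2},\q^{-3/2},\dots)$ has power sums $1/[k]$. The topological vertex~\cite{LLLZ09}, in the form given in~\cite[Section~1.3]{GXZ26}, states that
\[
Z^{(f)}=\sum_{\rho,\nu}\Q^{|\nu|}\q^{(f\kappa_\rho+p\kappa_\nu)/2}s_\rho(\q^\varrho)s_\nu(\q^{\rho+\varrho})s_{\nu^t}(\q^\varrho)s_\rho(\bp).
\]
In particular, with $\mathrm{hk}$ denoting hook length,
\begin{equation}\label{eq:hook}
Z=\sum_\nu\Q^{|\nu|}\q^{p\kappa_\nu/2}\prod_{\square\in\nu}[\mathrm{hk}(\square)]^{-2}.
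\end{equation}
Put $r=-p-1$ and $\cT(\Q;a,b)=\sum_\nu\Q^{|\nu|}\q^{r\kappa_\nu/2}s_\nu(a)s_\nu(b)$. We insert the identity~\cite{Zho03}
\[
s_\rho(\q^\varrho)s_\nu(\q^{\rho+\varrho})=\q^{(\kappa_\rho+\kappa_\nu)/2}\sum_\eta s_{\rho^t/\eta}(\q^\varrho)s_{\nu^t/\eta}(\q^\varrho),
\]
sum over $\rho$ by the skew Cauchy identity, and transpose $\nu$. With $p'_k=(-1)^{k-1}p_k$, this gives
\begin{equation}\label{eq:Ztau}
Z^{(-1)}=\exp\Bigl(\sum_{k\geq1}\frac{p'_k}{k[k]}\Bigr)\,\cT(\Q;\q^\varrho+\bp',\q^\varrho).
\end{equation}

\subsection{Two determinant identities}
For fixed $a,b$, put $\psi(x;\Q)=\cT(\Q;a-x,b)/\cT(\Q;a,b)$.

\begin{lemma}
We have
\begin{multline}\label{eq:bilinear}
\cT(\Q;a,b)\cT(\Q;a-x,b-x')-\cT(\Q;a-x,b)\cT(\Q;a,b-x')\\
=xx'\Q\,\cT(\q^r\Q;a,b)\,\cT(\q^{-r}\Q;a-x,b-x')
\end{multline}
and
\begin{equation}\label{eq:christoffel}
\frac{\cT(\Q;a-x_1-\dots-x_n,b)}{\cT(\Q;a,b)}=\frac{\det\bigl(x_i^{n-j}\psi(x_i;\q^{r(j-1)}\Q)\bigr)}{\det(x_i^{n-j})}.
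\end{equation}
\end{lemma}

\begin{proof}
Fix $N$. Put $w_0=1$, $w_k=\Q\q^{r(k-N)}w_{k-1}$ and $H_a=\sum_k s_{(k)}(a)z^k$. On polynomials in $z$, consider the form
\[
\langle u,v\rangle=\sum_kw_k\,[z^k](uH_a)\,[z^k](vH_b),
\]
and let $D_M(a,b)=\det(\langle z^i,z^j\rangle)_{0\leq i,j<M}$. By the Cauchy--Binet and Jacobi--Trudi formulas, $D_M(a,b)/(w_0\cdots w_{M-1})$ is the sum $\cT(\q^{r(M-N)}\Q;a,b)$ restricted to partitions with at most $M$ rows. Note that $H_{a-x}=(1-xz)H_a$.

Apply the Desnanot--Jacobi identity to the matrix of the form with rows indexed by $1$ and $z^i(1-xz)$, and columns by $1$ and $z^i(1-x'z)$, where $0\leq i<N$. After division by $(xx')^{N-1}$, it reads
\begin{multline*}
xx'D_{N+1}(a,b)D_{N-1}(a-x,b-x')\\
=D_N(a,b)D_N(a-x,b-x')-D_N(a-x,b)D_N(a,b-x').
\end{multline*}
Since $w_N/w_{N-1}=\Q$, the limit $N\to\infty$ gives~\eqref{eq:bilinear}.

The second identity is Christoffel's formula. Let $\pi_M$ be the monic polynomial of degree $M$ with $\langle\pi_M,z^j\rangle=0$ for $j<M$. On polynomials of degree less than $N+n$, consider the map $u\mapsto\bigl((\langle u,z^j\rangle)_{j<N},(u(1/x_i))_{i\leq n}\bigr)$. We compute its determinant in the basis $1,\dots,z^{N-1},\pi_N,\dots,\pi_{N+n-1}$, and in the basis formed by $1,\dots,z^{n-1}$ and the $z^k\prod_i(z-1/x_i)$ with $k<N$. This gives
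\[
\frac{D_N(a-x_1-\dots-x_n,b)}{D_N(a,b)}=\frac{\det\bigl(x_i^N\pi_{N+j-1}(1/x_i)\bigr)}{\det(x_i^{1-j})}.
\]
The same computation with $n=1$ gives $x^M\pi_M(1/x)=D_M(a-x,b)/D_M(a,b)$ for every $M$. Now let $N\to\infty$.
\end{proof}

\subsection{The mirror equations at finite coupling}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $a=b=\q^{1/2}\q^\varrho$ and $x=x'=1$ in~\eqref{eq:bilinear}. Then $a-x=\q^{-1/2}\q^\varrho$, so homogeneity gives
\[
Z(\q\Q)Z(\Q/\q)=Z(\Q)^2+\Q\,Z(\q^p\Q)Z(\q^{-p}\Q).
\]
This is~\eqref{eq:Y}, since $[pd]^2/[d]^2=\sum_{i,j=1}^p\q^{(i-j)d}$.

Next take $b=\q\cdot\q^\varrho$, $x'=\q^{1/2}$ and $x=-X$, with $a$ arbitrary. Write $\cT(\Q)=\cT(\Q;a,\q^\varrho)$, and form $\psi$ with the alphabets $a$ and $\q^\varrho$. We obtain
\begin{equation}\label{eq:lax}
\begin{gathered}
\psi(-X;\q\Q)=\psi(-X;\Q)+XW(\Q)\,\psi(-X;\q^{p+1}\Q),\\
W(\Q)=\q^{1/2}\Q\,\frac{\cT(\q^{-p}\Q)\cT(\q^{p+1}\Q)}{\cT(\Q)\cT(\q\Q)}.
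\end{gathered}
\end{equation}
Now let $a=\q^\varrho$. Then $W=\q^{1/2}\Q\prod_{i=0}^{p-1}\prod_{j=0}^pY(\q^{j-i}\Q)$. By~\eqref{eq:Ztau}, $\Psi(X;\Q)=\psi(-X;\Q)\Pi(X)$, where $\Pi$ is independent of $\Q$ and $\Pi(\q X)=(1+\q^{1/2}X)\Pi(X)$. This proves~\eqref{eq:PsiQ}.

In~\eqref{eq:christoffel}, take $a=b=\q^\varrho$, $n=2$ and $(x_1,x_2)=(x,\q^{-1/2})$. We have $\psi(x_2;\Q)=Z(\Q/\q)/Z(\Q)$ and $\cT(\Q;a-x-x_2,b)=Z(\Q/\q)\psi(\q x;\Q/\q)$. Hence
\[
(1-\q^{1/2}x)\,\psi(\q x;\Q/\q)=\psi(x;\q^r\Q)-\q^{1/2}x\,\psi(x;\Q)\prod_{j=1}^{p+1}Y(\q^{-j}\Q).
\]
Setting $x=-X$ and replacing $\Q$ by $\q\Q$ gives~\eqref{eq:PsiX}.

For $p_k=\sum_iX_i^k$, equations~\eqref{eq:Ztau} and~\eqref{eq:christoffel} give
\[
Z^{(-1)}/Z=\det\bigl(X_i^{n-j}\Psi(X_i;\q^{r(j-1)}\Q)\bigr)/\det(X_i^{n-j}).
\]
The coefficient of $s_\rho$ is that of $\prod_iX_i^{\rho_i+n-i}$ in the numerator. This proves~\eqref{eq:det} for $f=-1$, and the vertex formula shows the dependence on $f$.

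Finally, put $T(\Q)=\Psi(X;\q\Q)/\Psi(X;\Q)$. Equations~\eqref{eq:PsiQ} and~\eqref{eq:PsiX} become
\begin{equation}\label{eq:T}
\begin{gathered}
T=1+XW\prod_{j=0}^pT(\q^j\Q),\\
\frac{\Psi(\q X;\Q)}{\Psi(X;\Q)}=\prod_{j=1}^pT(\q^{-j}\Q)^{-1}+\q^{1/2}XT\prod_{j=0}^pY(\q^{-j}\Q).
\end{gathered}
\end{equation}
Equation~\eqref{eq:Y} determines $Y$ recursively in $\Q$. Equations~\eqref{eq:T} determine $(\q^k-1)[X^k]\log\Psi$ as a polynomial in $\q^{\pm1/2}$, $\Q$ and the shifts of $Y$. Together with~\eqref{eq:det}, this proves the last assertion.
\end{proof}

\begin{remark}\label{rem:classical}
At $\hbar=0$ the solution is $Y=(1-\bq)^{-1}$, $W=\bq(1-\bq)^{-p-1}$ and $T=1-\bq z$, and the second expression in~\eqref{eq:T} equals $e^{-y}$. Thus we recover~\eqref{eq:mirror} with $f=-1$.
\end{remark}

\section{The double-scaling limit of the all-genus sum}\label{sec:ds}

In this section we find the large-degree behavior in each genus, and then use a bound for random trees to sum over the genus.

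Put $m=p^2$ and $Y_*=m/(m-1)$. List the differences $i-j$, $1\leq i,j\leq p$, as $k_1,\dots,k_m$, so that $\chi(\theta)=\sum_ie^{k_i\theta}$. Let $Y_d,U_d,V_d,Z_d$ be the coefficients of $\Q^d$ in $Y$, $U=\log Y$, $\log Z$ and $Z$. Then $U_d=[d]^2V_d$, and~\eqref{eq:Y} reads
\begin{equation}\label{eq:rec}
Y_0=1,\qquad Y_d=\sum_{d_1+\dots+d_m=d-1}\ \prod_{i=1}^me^{\hbar k_id_i}Y_{d_i}.
\end{equation}
The series $R=1-1/Y$ is $\Q$ times the product in~\eqref{eq:Y} with one factor $Y(\Q)$ removed, and $U=-\log(1-R)$. So the coefficients $R_d,U_d,Y_d$ are Laurent polynomials in $\q$ with nonnegative coefficients. They are even in $\hbar$ and have degree at most $pd^2$. In particular,
\begin{equation}\label{eq:positive}
|Y_d(\hbar)|\leq Y_d(\Re\hbar),\qquad |U_d(\hbar)|\leq U_d(\Re\hbar),
\end{equation}
and $R_d\leq U_d\leq Y_d$ for real $\hbar$. At $\hbar=0$ we have $R=\bq=\sum_jr_j\Q^j$. By the smooth inverse-function schema~\cite[Section~VI.7]{FS09}, the only singularity of $\bq$ on $|\Q|\leq\Q_c$ is a square-root branch point at $\Q_c$, and $r_j\asymp j^{-3/2}\Q_c^{-j}$. Elsewhere on this disk $|\bq|<1/m$.

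\subsection{Fixed genus}
Define $a_0=-1$ and
\[
a_g=\frac{(5g-4)(5g-6)}{48}a_{g-1}+\frac12\sum_{i=1}^{g-1}a_ia_{g-i},\qquad
\Phi(\xi)=\sum_{g\geq0}\frac{a_g\,\xi^g}{\Gamma(\frac{5g-1}2)}.
\]
All coefficients of $\Phi$ are positive.

\begin{lemma}\label{lem:Phi}
The function $\Phi$ is entire. As $\xi\to+\infty$, we have $\Phi(\xi)\sim C_\Phi\,\xi e^{\xi^2/720}$ for some $C_\Phi>0$.
\end{lemma}

\begin{proof}
Put $\alpha_g=(48/25)^ga_g/(g-1)!^2$. Then $\alpha_1=1/25$, $\alpha_2=49/1250$, and for $g\geq3$,
\[
\alpha_g=\alpha_{g-1}+\frac12\sum_{i=2}^{g-2}\alpha_i\alpha_{g-i}\Bigl(\frac{(i-1)!\,(g-i-1)!}{(g-1)!}\Bigr)^2 .
\]
The squared factors, summed over all $i$ and $g$, total less than $1$. By induction $\alpha_g\leq\alpha_2+1/800<1/20$, so $\alpha_g$ increases to a positive limit. By Stirling's formula, $[\xi^g]\Phi$ is asymptotic to a positive multiple of $720^{-g/2}/\Gamma(\frac{g+1}2)$. It remains to note that $\sum_gx^g/\Gamma(\frac{g+1}2)\sim2xe^{x^2}$.
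\end{proof}

\begin{lemma}\label{lem:fixed}
For fixed $g\geq0$, as $d\to\infty$,
\[
[\hbar^{2g}]Y_d\sim Y_*\gamma^{g-1}\frac{a_g}{\Gamma(\frac{5g-1}2)}\,d^{(5g-3)/2}\Q_c^{-d}.
\]
\end{lemma}

\begin{proof}
Put $\Omega(U)=\log(e^U-1)-mU$ and $D=\Q\partial_{\Q}=(\bq/\Delta)\partial_{\bq}$. Equation~\eqref{eq:Y} is
\begin{equation}\label{eq:Omega}
\Omega(U)=\log\Q+\bigl(\chi(\hbar D)-m\bigr)U,\qquad \chi(\theta)=m+\tfrac16\gamma^2\theta^2+O(\theta^4).
\end{equation}
Write $U=\sum_g\hbar^{2g}U^{(g)}$. At $U^{(0)}=-\log(1-\bq)$ we have $\Omega'=1/\bq-m$, and the higher derivatives are polynomials in $1/\bq$. By induction, $U^{(g)}$ is rational in $\bq$ for $g\geq1$. Since it is a power series in $\Q$, its only possible finite pole is $\bq=1/m$.

At that point $\Omega'=0$ and $\Omega''=-2\gamma^2$. With $\ell=\log(\Q_c/\Q)$, we get $U^{(0)}-\log Y_*\sim-\ell^{1/2}/\gamma$. We claim that $U^{(g)}\sim\gamma^{g-1}a_g\ell^{(1-5g)/2}$ for $g\geq1$. Consider the coefficient of $\hbar^{2g}$ in~\eqref{eq:Omega}. By induction, the terms containing $\Omega^{(k)}$, $k\geq2$, are $O(\ell^{(k-5g)/2})$, and the term containing $D^{2k}$ is $O(\ell^{(k+1-5g)/2})$. So only $\Omega'$, $\Omega''$ and $D^2$ contribute to leading order, and they give the recursion for $a_g$.

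Hence $[\hbar^{2g}]Y\sim Y_*U^{(g)}$ for $g\geq1$. The lemma follows from the transfer theorem~\cite[Chapter~VI]{FS09}.
\end{proof}

\subsection{Labelled trees}
From now on $\xi=\gamma\hbar^2d^{5/2}$.

\begin{proposition}\label{prop:window}
For all $d$ and all $\hbar\in\mathbb C$,
\begin{equation}\label{eq:tight}
|Y_d(\hbar)/Y_d(0)-1|\leq C|\xi|e^{C|\xi|^2}.
\end{equation}
As $d\to\infty$, we have $\gamma Y_*^{-1}d^{3/2}\Q_c^dY_d(\hbar)\to\Phi(\xi)$, locally uniformly in $\xi\in\mathbb C$.
\end{proposition}

\begin{proof}
The Taylor coefficients of $Y_d$ are nonnegative, so it suffices to prove~\eqref{eq:tight} for $\hbar>0$. Consider a uniformly random rooted tree with $d$ nodes, in which each node has $m$ slots that may be empty. By~\eqref{eq:rec},
\[
Y_d(\hbar)/Y_d(0)=\mathbb E\,e^{\hbar S},\qquad S=\sum_v\sum_ik_in_{v,i},
\]
where $n_{v,i}$ is the size of the subtree in slot $i$ of the node $v$.

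Permuting the slots uniformly and independently at each node preserves the law of the tree. Given the original tree, this makes $S$ a sum of independent centered variables bounded by $pn_v$, where $n_v$ is the size of the subtree at $v$. If the tree has $H$ levels, then $\sum_vn_v^2\leq d\sum_vn_v\leq d^2H$. Hoeffding's lemma gives
\[
1\leq\mathbb E\,e^{\hbar S}\leq\mathbb E\exp(C\xi H/\sqrt d).
\]
Our tree is a Galton--Watson tree with offspring law $\operatorname{Bin}(m,1/m)$, conditioned to have $d$ nodes. For every offspring law with mean one and finite positive variance, $\mathbb P(H\geq x\sqrt d)\leq Ce^{-cx^2}$ uniformly in $d$~\cite[Theorem~1.2]{ADJ13}. This proves~\eqref{eq:tight}. The convergence follows from Montel's theorem and Lemma~\ref{lem:fixed}.
\end{proof}

\subsection{The tritronqu\'ee solution}

\begin{proof}[Proof of Theorem~\ref{thm:ds}\textup{(ii)}]
By~\eqref{eq:positive}, $|Y_d(\ri\lambda)|\leq Y_d(0)\leq Cd^{-3/2}\Q_c^{-d}$, so $Y$ converges. Put $x=\varepsilon d$, so that $\xi=-x^{5/2}$. In the sum
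\[
Y(\Q_ce^{-\varepsilon s})-Y_*=\sum_{d\geq1}\Q_c^d\bigl(Y_d(\ri\lambda)e^{-sx}-Y_d(0)\bigr),
\]
the terms are $O(\varepsilon^{3/2}x^{-3/2}\min(1,x))$ by~\eqref{eq:tight}, locally uniformly in $s$. By dominated convergence, the limit in the theorem exists locally uniformly and equals
\[
u(s)=\int_0^\infty\bigl(e^{-sx}\Phi(-x^{5/2})-\Phi(0)\bigr)\frac{\rd x}{x^{3/2}}=-\sqrt s+O\bigl((\Re s)^{-2}\bigr).
\]
Here we used $\Phi(0)=1/(2\sqrt\pi)$ and the boundedness of $\Phi$ on the negative axis. The shifts in~\eqref{eq:Omega} move $s$ by multiples of $\ri\lambda/\varepsilon\to0$. Subtracting $\log\Q_c$ from~\eqref{eq:Omega} and dividing by $\varepsilon$, we obtain in the limit $-u^2=-s-u''/6$.

It remains to show that $\delta=u-\su$ vanishes. We have $\delta''=6(u+\su)\delta$, and $u+\su\sim-2\sqrt s$ in $|\arg s|\leq\pi/4$. For large $s$, Cauchy's estimate for $\delta''$ shows that $|\delta(s)|$ is at most half of the maximum of $|\delta|$ on the circle of radius $|s|^{-1/4}$ about $s$. By iteration, $\delta$ and $\delta'$ are $O(\exp(-cs^{5/4}))$ on the positive axis. On the other hand, the derivative of $|\delta'|^2+12\sqrt s\,|\delta|^2$ is $o(s^{1/4})$ times this function, which therefore cannot decay so fast unless it vanishes. Hence $\delta=0$.
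\end{proof}

\section{Large degree at real \texorpdfstring{$\hbar$}{hbar}}\label{sec:real}

In this section $\hbar=h>0$ and $\theta=hd$, unless stated otherwise. We continue Proposition~\ref{prop:window} from bounded $\xi$ to degrees so large that a single partition dominates~\eqref{eq:hook}. Comparing the two ends determines $C_\Phi$. We then pass to the open amplitudes.

\subsection{The instanton action}
With the notation~\eqref{eq:theta}, put
\begin{gather*}
L_0=-\log\Q_c,\qquad \ell=L-L_0,\qquad \Lambda(\theta)=\int_0^\theta L,\qquad \Lambda_0(\theta)=\int_0^\theta\ell,\\
\beta=\frac{\sqrt{\bq\Delta}}{1-\bq}.
\end{gather*}
We have $L'=\Delta\,\chi'/\chi$. Both $\Delta=(\chi-m)/(\chi-1)$ and $\chi'/\chi$ are positive and increasing, so $L$ is increasing and convex. It follows that $A/\theta$ and $\Lambda_0/\theta^2$ are increasing, and that
\begin{equation}\label{eq:convex}
A=\theta L-\Lambda,\qquad \tfrac12\theta\ell\leq A\leq\theta\ell,\qquad 2A\leq\theta^2L'.
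\end{equation}
It also follows that
\begin{equation}\label{eq:super}
\sum_i\Lambda_0(hd_i)\leq\Lambda_0(\theta)\sum_i(d_i/d)^2\qquad\text{if all }d_i\leq d.
\end{equation}
The functions $\ell$ and $\beta/\theta$ are even and analytic near $0$, with
\begin{equation}\label{eq:small}
\ell\sim\gamma^2\theta^4/144,\qquad \beta\sim Y_*\theta/\sqrt{12}\qquad(\theta\to0).
\end{equation}
Since $[p]^2-[1]^2=[p+1][p-1]$, we can write
\[
L=(p-1)\theta+2p^2l_p-2l_1-(p^2-1)(l_{p+1}+l_{p-1}),\qquad l_k=\log(1-e^{-k\theta}).
\]
As $\int_0^\infty l_k=-\pi^2/6k$, we obtain, for $\theta\geq1$,
\begin{equation}\label{eq:large}
\Lambda=\frac{p-1}2\theta^2+\frac{\pi^2}3+O(e^{-\theta}),\qquad \log\beta=-\frac{p-1}2\theta+O(e^{-\theta}).
\end{equation}
These expansions may be differentiated.

\begin{remark}\label{rem:node}
The ratios of the values of $z$, $1-z$ and $1-\bq z$ at $z_+$ and $z_-$ are $e^{(p+1)\theta}$, $e^{p\theta}$ and $e^\theta$. So $x=\log X$ and $y$ take equal values at the two points. From~\eqref{eq:mirror} one computes $(Dy)\,\rd x-(Dx)\,\rd y=-\rd\log(1-\bq z)$. Hence $D\int_{z_-}^{z_+}y\,\rd x=-\theta=DA$, and $A=\int_{z_-}^{z_+}y\,\rd x$.
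\end{remark}

\subsection{The closed sector}

\begin{proposition}\label{prop:main}
As $h\to0$ and $h^4d^5\to\infty$ with $d\leq h^{-3/2}$,
\[
Y_d(h)\sim\frac h{2\pi}\,\beta(\theta)\,e^{\Lambda(\theta)/h}.
\]
\end{proposition}

\begin{proof}
Put $\widetilde Y_n=h\beta(hn)e^{\Lambda(hn)/h}$, $\rho_n=Y_n(h)/\widetilde Y_n$ and $C_*=\sqrt{12}\,C_\Phi$. Let $0<\delta<1$. We choose first $\Xi_0$ large and then $h$ small. The constants below do not depend on $\delta$ or $\Xi_0$.

\smallskip
\emph{Step 1: the initial range.} Let $n_0=\lceil(\Xi_0/h^4)^{1/5}\rceil$. For $n\leq2n_0$, equation~\eqref{eq:small} gives $\Lambda_0(hn)/h=\gamma^2h^4n^5/720+o(1)$. By Proposition~\ref{prop:window} and Lemma~\ref{lem:Phi}, we have $|\rho_n-C_*|\leq\delta$ for $n_0\leq n\leq2n_0$. Since $\Phi(\xi)\leq C(1+\xi)e^{\xi^2/720}$ for $\xi\geq0$, we also have
\begin{equation}\label{eq:apriori}
Y_n(h)\leq C_0(n+1)^{-3/2}(1+h^2n^{5/2})\,e^{\Lambda(hn)/h}
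\end{equation}
for $n\leq2n_0$. As $\beta\leq C\theta$, we may choose $C_0$ so that~\eqref{eq:apriori} also holds whenever $\rho_n\leq C_*+2$.

\smallskip
\emph{Step 2: an approximate linear recursion.} Let $2n_0<d\leq h^{-3/2}$, and assume~\eqref{eq:apriori} for all $n<d$. Put
\[
\vt=\min(\theta,1),\qquad \Xi=\vt^5/h\geq\Xi_0,\qquad J=\Xi^{1/2}\vt^{-4}\leq\Xi^{-1/2}d .
\]
We claim that there are $\pi_j>0$, $1\leq j\leq J$, such that
\begin{equation}\label{eq:walk}
\begin{gathered}
\rho_d=\sum_j\pi_j\rho_{d-j}+O(\vt^2\Xi^{-2}),\\
\sum_j\pi_j=1+O(\vt^2\Xi^{-2}),\qquad \sum_jj\pi_j\geq c\vt^{-2}.
\end{gathered}
\end{equation}

Consider first the terms of~\eqref{eq:rec} in which all $d_i<d-J$. One part is at least $(d-1)/m$, and another is at least $(J-1)/m$. So the sum of $\prod_i(d_i+1)^{-3/2}$ over these terms is $O(d^{-3/2}J^{-1/2})=O(d^{-3/2}\vt^2)$. By~\eqref{eq:apriori} and~\eqref{eq:super}, their contribution to $\rho_d$ is at most
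\[
\frac{C\vt^2d^{-3/2}}{h\beta(\theta)}\,(1+h^2d^{5/2})^m\exp\Bigl(p\theta-\frac{J\Lambda_0(\theta)}\theta\Bigr).
\]
This is $O(\vt^2\Xi^me^{-c\sqrt\Xi})$ for $\theta\leq1$, and $O(h^{-C}e^{2p\theta-c\theta/\sqrt h})$ for $\theta\geq1$. In both cases it is $O(\vt^2\Xi^{-2})$.

In each remaining term, exactly one part is $d_i=d-j$ with $j\leq J$. These terms contribute $\sum_j\pi_j\rho_{d-j}$, where
\[
\pi_j=\frac{\widetilde Y_{d-j}}{\widetilde Y_d}\sum_ie^{k_i(\theta-hj)}R_{i,j},\qquad
R_{i,j}=\sum_{\sum_{l\neq i}d_l=j-1}\ \prod_{l\neq i}e^{hk_ld_l}Y_{d_l}(h).
\]
At $h=0$ we have $R_{i,j}=r_j$. By~\eqref{eq:tight}, symmetry in the $d_l$, and $\sum_{l\neq i}k_l=-k_i$,
\[
R_{i,j}=r_j\Bigl(1-hk_i\frac{j-1}{m-1}+O(h^2j^{5/2})\Bigr).
\]
On $[\theta/2,\theta]$ we have $L^{(k)}=O(\vt^{4-k})$ and $(\log\beta)^{(k)}=O(\vt^{-k})$ for $k=1,2$. Put $x=j\vt^4\leq\Xi^{1/2}$ and $\Q=e^{-L(\theta)}$. Taylor's formula gives
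\begin{gather*}
\pi_j=r_j\Q^j\sum_ie^{k_i\theta}\Bigl(1+hb_{i,j}+O\Bigl(\frac{x^2+x^4}{\Xi^2}\Bigr)\Bigr),\\
b_{i,j}=\frac{j^2L'}2-\frac{j\beta'}\beta-k_i\frac{mj-1}{m-1},\qquad hb_{i,j}=O\Bigl(\frac{x+x^2}\Xi\Bigr).
\end{gather*}
Since $\chi\Q\leq1$ and $\ell\geq c\vt^4$, we have $\chi r_j\Q^j\leq Cj^{-3/2}e^{-cx}$ for all $j\geq1$. So the error terms sum to $O(\vt^2\Xi^{-2})$. Within the same error, we may sum the explicit terms over all $j\geq1$.

The terms of order zero sum to $\chi\bq=1$. For the terms of order one, put $P=\sum_jjr_j\Q^j=\bq/\Delta$. Then $P'=-L'\sum_jj^2r_j\Q^j$ and $(mP-\bq)/(m-1)=P/(1-\bq)$. Hence
\[
\sum_{i,j}r_j\Q^je^{k_i\theta}b_{i,j}=-\chi P\Bigl(\frac{P'}{2P}+\frac{\beta'}\beta+\frac{\chi'}{\chi-1}\Bigr)=0,
\]
because $\sqrt P\,\beta\,(\chi-1)=1$. This proves the second estimate in~\eqref{eq:walk}. It implies the third one for $\theta\geq1$. For $\theta\leq1$, the third one follows from $\pi_j\geq cj^{-3/2}$ for $j\leq\vt^{-4}$.

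\smallskip
\emph{Step 3: propagation.} Put
\[
w_d=C_1\sum_{n_0<n\leq d}h^2\min(hn,1)^{-6}\leq C_1\bigl(\Xi_0^{-1}+\sqrt h\bigr),
\]
which we may assume to be at most $\delta$. We show by induction that $|\rho_d-C_*|\leq\delta+w_d$ for $n_0\leq d\leq h^{-3/2}$. Step~1 covers $d\leq2n_0$. For larger $d$, the induction hypothesis gives~\eqref{eq:apriori} for $n<d$. Moreover $d-J>n_0$, $w_d-w_{d-j}\geq C_1jh^2\vt^{-6}$, and $\vt^2\Xi^{-2}=h^2\vt^{-8}$. So~\eqref{eq:walk} yields
\[
|\rho_d-C_*|\leq\delta+w_d-cC_1h^2\vt^{-8}+Ch^2\vt^{-8}.
\]
This closes the induction if $C_1\geq C/c$. As $\delta$ is arbitrary, $\rho_d\to C_*$.

\smallskip
\emph{Step 4: the constant.} Take $d=\lfloor h^{-3/2}\rfloor$, so that $\theta\sim h^{-1/2}$. From $DY=Y\,DU$, \eqref{eq:apriori}, \eqref{eq:super} and~\eqref{eq:large}, we get
\[
0\leq Y_d-U_d\leq\sum_{0<j<d}Y_jY_{d-j}\leq e^{\Lambda(\theta)/h-(p-1+o(1))\theta}=o(\widetilde Y_d).
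\]
Thus $Y_d\sim U_d\sim\q^dV_d$.

The term of $\nu$ in~\eqref{eq:hook}, with $\mathsf n(\nu)=\sum_i(i-1)\nu_i$, has coefficient
\[
\q^{(p-1)\mathsf n(\nu^t)-(p+1)\mathsf n(\nu)-|\nu|}\prod_{\square\in\nu}(1-\q^{-\mathrm{hk}(\square)})^{-2}.
\]
Put $\Pi_0=\prod_{k\geq1}(1-\q^{-k})^{-2}$, $B=2(1-\q^{-1})^{-2}$ and $e_n=(p-1)\binom n2-n$. Note that $Be^{-\theta/4}\to0$. There are at most $2^j$ partitions of $n$ with $\nu_1=n-j$. They satisfy $\mathsf n(\nu^t)\leq\binom n2-jn/2$, and the hook lengths in their first row are distinct. So they contribute at most $\Pi_0\q^{e_n}(B\q^{-n/2})^j$. Hence the one-row partition dominates, and $Z_n\sim\Pi_0\q^{e_n}$ uniformly for $d/2\leq n\leq d$.

We also have $Z_j\leq B^j\q^{e_j}$ for all $j$, and $e_j+e_{d-j}=e_d-(p-1)j(d-j)$. Since all $V_j>0$,
\[
0\leq Z_d-V_d\leq\sum_{0<j<d}Z_jZ_{d-j}\leq CZ_d\sum_{j\geq1}(Be^{-\theta/2})^j=o(Z_d).
\]
Therefore $Y_d\sim\Pi_0\q^{(p-1)\binom d2}$. By~\eqref{eq:large}, $\widetilde Y_d\sim he^{\pi^2/3h}\q^{(p-1)\binom d2}$. The transformation law of the Dedekind eta function gives $\Pi_0\sim\frac h{2\pi}e^{\pi^2/3h}$, so $C_*=1/2\pi$.
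\end{proof}

\begin{remark}
The value $C_\Phi=1/(4\sqrt3\,\pi)$ obtained here is equivalent to the known Stokes constant of Painlev\'e~I~\cite{Kap04}.
\end{remark}

\begin{corollary}\label{cor:conv}
Fix $K$ and let $0<\theta=hd\leq K$. Then
\begin{equation}\label{eq:conv}
Y_jY_{d-j}\leq C(j+1)^{-3/2}Y_d\qquad(0\leq j\leq d/2).
\end{equation}
As $d\to\infty$, uniformly in $\theta$, we have $Y_{d-j}/Y_d=e^{-jL(\theta)}+o(1)$ for fixed $j$, and $U_d/Y_d=1-\bq+o(1)$.
\end{corollary}

\begin{proof}
Along a subsequence, $h^4d^5$ is either bounded or tends to infinity. Propositions~\ref{prop:window} and~\ref{prop:main} therefore give the ratio $Y_{d-j}/Y_d$. They also show that the two sides of~\eqref{eq:apriori} are comparable for $hn\leq K$. By~\eqref{eq:super},
\[
Y_jY_{d-j}/Y_d\leq C(j+1)^{-3/2}(1+h^2j^{5/2})e^{-cj\theta^4},
\]
and~\eqref{eq:conv} follows because $j\theta^4\geq h^4j^5$. Finally, $DU=(1-R)DY$ gives $U_d=Y_d-\sum_{0<j<d}(1-j/d)R_jY_{d-j}$. After division by $Y_d$, the terms with $j\leq d/2$ sum to $\bq+o(1)$ by~\eqref{eq:conv} and dominated convergence. The others sum to $O(d^{-1/2})$.
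\end{proof}

\subsection{The open sector}
Let $F_{\mu,d}(\hbar)=[\Q^d]F^{(f)}_\mu$, where $\mu$ has $n$ parts.

\begin{proposition}\label{prop:open}
Fix $f$, $\mu$ and $K$. For $h=\Re\hbar>0$, $|\hbar|\leq K/d$ and $\theta=hd$, we have
\[
|F_{\mu,d}(\hbar)|\leq C(|\hbar|/h)^C\theta^nV_d(h).
\]
As $d\to\infty$, uniformly in $0<\theta\leq K$,
\[
F_{\mu,d}(h)=\Bigl(\prod_{i=1}^n\varphi^f_{\mu_i}(\theta)+o(\theta^n)\Bigr)V_d(h).
\]
\end{proposition}

The proof uses the following terminology. Let $G=\sum_jG_j(\hbar)\Q^j$, with each $G_j$ holomorphic for $\Re\hbar>0$ and near $0$. We say that $G$ has \emph{order} $k\geq0$ and \emph{symbol} $\widehat G(\theta)$ if $\widehat G/\theta^k$ is continuous on $[0,\infty)$ and, for every fixed $K$,
\begin{align*}
|G_j(\hbar)|&\leq C(|\hbar|/h)^C\bigl(h(j+1)\bigr)^kY_j(h)&&\text{for }h=\Re\hbar>0,\ |\hbar|\leq K/(j+1),\\
G_d(h)&=\bigl(\widehat G(\theta)+o(\theta^k)\bigr)U_d(h)&&\text{as }d\to\infty,\text{ uniformly in }\theta\leq K.
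\end{align*}
Let $G^0$ be the value of $G$ at $\hbar=0$ and $\Q=e^{-L(\theta)}$. It vanishes if $k>0$. We have the following rules.
\begin{enumerate}
\item[(a)] Orders add under products, and the symbol of $GG'$ is $G^0\widehat{G'}+\widehat GG'^0$.
\item[(b)] The shift $\Q\mapsto\q^j\Q$ multiplies the symbol by $e^{j\theta}$. The difference $\nabla G=G(\q\Q)-G(\Q)$ has order $k+1$.
\item[(c)] The series $\hbar G$ has order $k+1$ and symbol $0$.
\item[(d)] The series $Y$ has order $0$ and symbol $Y^0$. The monomial $\Q$ and entire functions of $\hbar$ have order $0$ and symbol $0$.
\end{enumerate}
For (a), split the convolution at $d/2$. By~\eqref{eq:conv}, the term $G_jG'_{d-j}$ with $j\leq d/2$ is $O(\theta^{k+k'}((j+1)/d)^k(j+1)^{-3/2}Y_d)$, and dominated convergence applies. The other rules follow directly from the definition and Corollary~\ref{cor:conv}.

\begin{proof}[Proof of Proposition~\ref{prop:open}]
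Put $G_\mu=\hbar F^{(f)}_\mu$ and $\omega=4\sinh^2(\theta/2)$. It suffices to show that $G_\mu$ and $DG_\mu$ have order $n-1$, with symbols $0$ and $\theta\omega^{-1}\prod_i\varphi^f_{\mu_i}$.

\smallskip
\emph{The order at $f=-1$.} Let $\cR$ be the ring of polynomials over $\mathbb Q$ in variables $W_j$, $j\in\mathbb Z$, which stand for $W(\q^j\Q)$. Let $\cR_k$ be spanned by the products of factors $\nabla^iW_j$ containing at least $k$ differences in total. The first equation in~\eqref{eq:T} defines $T(X)\in\cR[[X]]$. Write $T_j$ for its shifts.

By~\eqref{eq:lax}, adding $X^k$ to each $p_k$ adds $\log T(X)$ to $\nabla\log Z^{(-1)}$. It also transforms $W$ by the shift-equivariant homomorphism
\[
\fB_X\colon W_0\longmapsto W_0\prod_{j=1}^pT_j/T_{-j}.
\]
So for $p_k=X_1^k+\dots+X_N^k$,
\begin{equation}\label{eq:darboux}
\nabla\log(Z^{(-1)}/Z)=\sum_{i=1}^N\fB_{X_1}\cdots\fB_{X_{i-1}}\log T(X_i).
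\end{equation}
Since $\fB_XW_0-W_0\in\cR_1[[X]]$, the map $\fB_X-1$ sends $\cR_k$ to $\cR_{k+1}[[X]]$. The part of~\eqref{eq:darboux} divisible by $X_1\cdots X_N$ is $\prod_{i<N}(\fB_{X_i}-1)\log T(X_N)$, so its coefficients lie in $\cR_{N-1}$. In a symmetric function, the coefficient of $p_\mu$ is a combination of coefficients of monomials in at least $n$ variables. Hence $\nabla F^{(-1)}_\mu$ is given by an element of $\cR_{n-1}$, and it has order $n-1$.

\smallskip
\emph{The symbol at $f=-1$.} Let $\eta^2=0$. By (a) and (b), the map $G\mapsto(G^0+\eta\,\omega\widehat Ge^{j\theta})_{j\in\mathbb Z}$ is a ring homomorphism compatible with shifts. By (d), it sends $W$ to
\[
W^0\,\frac{t_{j-p}\,t_{j+p+1}}{t_j\,t_{j+1}},\qquad t_j=1+\eta e^{j\theta}.
\]
With this $W$, we look for a solution of~\eqref{eq:lax} of the form $(T^0)^j(1+\eta\zeta e^{j\theta})/t_j$, where $T^0=1-\bq z$ by Remark~\ref{rem:classical}. The condition is
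\[
(\zeta-1)(1-T^0e^\theta)=\bq z\bigl(\zeta e^{(p+1)\theta}+e^{-p\theta}-1-e^\theta\bigr).
\]
Since $(e^{p\theta}-1)/(e^\theta-1)=\bq^{-1/2}e^{(p-1)\theta/2}$, it gives
\[
\zeta=\frac{1-z/z_+}{1-z/z_-}=e^{\varphi^{-1}(X)}.
\]
The first equation in~\eqref{eq:T} has a unique power series solution, so this determines the image of $T$. Thus $\fB_X$ replaces $\eta$ by $\eta\zeta(X)$, and the symbol of~\eqref{eq:darboux} is $(e^\theta-1)\omega^{-1}(\prod_i\zeta(X_i)-1)$. As $\prod_i\zeta(X_i)=\exp\sum_k\varphi^{-1}_kp_k$, the symbol of $\nabla F^{(-1)}_\mu$ is $(e^\theta-1)\omega^{-1}\prod_i\varphi^{-1}_{\mu_i}$.

Multiplying the $j$-th coefficient by $j\hbar/(\q^j-1)$, which has modulus at most $|\hbar|/h$, gives the claim for $DG_\mu$. By~\eqref{eq:Ztau}, the constant term of $G_\mu$ is $\pm\hbar/(k[k])$ for $\mu=(k)$, and zero for $n>1$. The claim for $G_\mu$ follows.

\smallskip
\emph{Other framings.} Put $G=\hbar\log Z^{(f)}$. The vertex formula implies the cut-and-join equation~\cite[Section~3.3]{GXZ26}
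\[
\partial_fG=\hbar\,\mathsf CG+\frac12\sum_{i,j}ij\,p_{i+j}\,\partial_{p_i}G\,\partial_{p_j}G.
\]
Here the linear operator $\mathsf C$ preserves $|\mu|$ and changes the number of parts by one. In the coefficient of $p_\mu$, the quadratic term involves $G_{\mu'}G_{\mu''}$ with $|\mu'|,|\mu''|<|\mu|$ and $n'+n''=n+1$. We solve the equation by variation of constants from $f=-1$, using induction on $|\mu|$. The entry of $e^{x\hbar\mathsf C}-1$ between partitions with $n$ and $n'$ parts is divisible by $\hbar^{\max(1,|n-n'|)}$. By (a) and (c), $G_\mu$ and $DG_\mu$ have order $n-1$, locally uniformly in $f$. Moreover $\widehat{G_\mu}=0$, and $\mathsf C$ does not contribute to the symbols.

Therefore $\Sigma=1+\omega\theta^{-1}\sum_\mu\widehat{DG_\mu}\,p_\mu/|\operatorname{Aut}\mu|$ satisfies
\[
\partial_f\Sigma=\sum_{i,j}ij\,G^0_{(i)}\,p_{i+j}\,\partial_{p_j}\Sigma .
\]
The disk mirror theorem~\cite[Proposition~2.4]{GXZ26} states that $\sum_iiG^0_{(i)}X^i=-y$ for integral $f$, and hence for all $f$. So $\exp\sum_k\varphi_k^fp_k$ solves this equation provided that $\partial_f\varphi^f=-yX\partial_X\varphi^f$. This holds because $\varphi^f$ is independent of $f$ as a function of $z$, and $\partial_f\log X=y$ at fixed $z$. By uniqueness, $\Sigma=\exp\sum_k\varphi_k^fp_k$.
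\end{proof}

\section{Large genus and uniform double scaling}\label{sec:genus}

In this section we recover the genus expansion by integrating along the lines $\Re\hbar=\pm h$. A saddle point produces $E_{g,d}$, and the poles between the two lines produce $M_{g,d}$. We then sum over the degree.

\subsection{The invariants}
Let $\theta=\theta_{g,d}$, $h=\theta/d$ and $\sigma^2=d\theta L'-2g=2g(\theta^2L'/A-1)$. By~\eqref{eq:convex}, $\sigma^2\geq2g$. For bounded $\theta$ we have $\sigma^2\asymp g\asymp d\theta^4=h^4d^5$. We put $F_{\varnothing,d}=V_d$.

\begin{lemma}\label{lem:saddle}
Let $g\to\infty$ with $\theta\leq K$, and let $\mu$ have $n\geq0$ parts. Then
\[
\frac1{\pi\ri}\int F_{\mu,d}(\hbar)\,\hbar^{1-2g-n}\,\rd\hbar=d^{\,n}E_{g,d}\Bigl(\prod_i\frac{\varphi^f_{\mu_i}(\theta)}\theta+o(1)\Bigr).
\]
The integral is taken upward along $\Re\hbar=h$, and is restricted to $|\hbar|\leq2K/d$ if $n>0$.
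\end{lemma}

\begin{proof}
We may assume that $\theta$ converges. Let $v$ be the limit of the product. Proposition~\ref{prop:main} and Corollary~\ref{cor:conv} give
\begin{equation}\label{eq:V}
V_d(h)\sim\frac{h\sqrt{\bq\Delta}}{8\pi\sinh^2(\theta/2)}\,e^{\Lambda(\theta)/h},
\end{equation}
and the same formula holds at nearby real points. As a function of $\log\hbar$, the exponent $\Lambda(\hbar d)/\hbar$ has derivatives $2g$ and $\sigma^2$ at $\hbar=h$, and its third derivative is $O(g)$ nearby. Hence, for real $x$,
\[
\Theta(x)\coloneqq\frac{F_{\mu,d}(h(1+x/\sigma))}{\theta^nV_d(h)}\Bigl(1+\frac x\sigma\Bigr)^{1-2g-n}\longrightarrow ve^{x^2/2}.
\]
For $n=0$ we have $|V_d(\hbar)|\leq V_d(\Re\hbar)$ by~\eqref{eq:positive}. For $n>0$ we have the bound in Proposition~\ref{prop:open}. So the functions $\Theta$ are locally uniformly bounded, and by Vitali's theorem the limit holds for complex $x$. On the path, $x=\ri u$ with $u$ real, and
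\[
|\Theta(\ri u)|\leq C(1+u^2/\sigma^2)^{C-g}\leq C/(1+u^2).
\]
By dominated convergence, the left side in the lemma equals
\[
(v+o(1))\,\frac{\sqrt{2\pi}}{\pi\sigma}\,d^{\,n}h^{2-2g}V_d(h).
\]
Now use~\eqref{eq:V} and $\Lambda(\theta)/h=dL-2g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}\textup{(ii)}]
After changing $K$ we may assume $\theta\leq K$. By Theorem~\ref{thm:exact}, for large $d$ the only possible pole of $F_{\mu,d}$ in $|\hbar|\leq2K/d$ is at $0$. We compute $\N^f_{g,d,\mu}$ by integrating the odd function $F_{\mu,d}\,\hbar^{1-2g-n}$ around $\{|\Re\hbar|\leq h,\ |\hbar|\leq2K/d\}$. The two vertical sides give the integral in Lemma~\ref{lem:saddle}.

On the two arcs, the polynomiality in Theorem~\ref{thm:exact}, together with~\eqref{eq:positive} and~\eqref{eq:conv}, gives $|F_{\mu,d}|\leq d^CY_d(h)$. So the arcs contribute at most $d^C(\theta/2K)^{2g}E_{g,d}$. This is $o(E_{g,d})$, since $d\leq Cg\theta^{-4}$.
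\end{proof}

In the closed sector there are further poles, at $\hbar_j=2\pi\ri j/d$. For $g\geq2$, let
\[
I_{g,d}=\frac1{\pi\ri}\int V_d\,\hbar^{1-2g}\,\rd\hbar,
\]
taken upward along any vertical line in the right half-plane. The line $\Re\hbar=4\pi/d$ and the bound $U_d(h)\leq e^{pd^2h}U_d(0)$ give
\begin{equation}\label{eq:crude}
|I_{g,d}|\leq C^d(d/4\pi)^{2g}.
\end{equation}

\begin{lemma}\label{lem:poles}
For $g\geq2$ and $d\geq1$,
\[
\N_{g,d}=I_{g,d}+M_{g,d}+O(\mathsf R_{g,d}),\qquad \mathsf R_{g,d}=g\,\Q_c^{-d}(d/4\pi)^{2g}.
\]
\end{lemma}

\begin{proof}
We first show that $V_d^*=V_d-(-1)^{(p+1)(d-1)}/(d[d]^2)$ is regular at $\hbar_{\pm1}$. The difference $V_d-Z_d$ is a polynomial in $Z_1,\dots,Z_{d-1}$, which are regular at $\hbar_1$. In $Z_d$, only the hooks $(a+1,1^b)$ with $a+b=d-1$ have a pole there. Their terms are $[d]^{-2}$ times
\[
\q^{pd(a-b)/2}\prod_{k\leq a}[k]^{-2}\prod_{k\leq b}[k]^{-2}.
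\]
Since $\prod_{k<d}2\sin(\pi k/d)=d$, each of these $d$ functions takes the value $(-1)^{(p+1)(d-1)}/d^2$ at $\hbar_1$. Their logarithmic derivatives there sum to $-2\sum_{k<d}k(d-k)\coth(\pi\ri k/d)$, which vanishes by the symmetry $k\mapsto d-k$. This proves the regularity.

Now apply the residue theorem in a vertical strip. The line integral of $\hbar^{1-2g}/[d]^2$ vanishes, as one sees by moving the line to the right. Therefore
\[
\N_{g,d}-M_{g,d}=I_{g,d}-\sum_{|j|\geq2}\operatorname*{Res}_{\hbar=\hbar_j}V_d^*\,\hbar^{1-2g}.
\]
The residue is $d^{-2}\partial_\hbar([d]^2V_d^*\hbar^{1-2g})$ at $\hbar_j$. On the imaginary axis, $[d]^2V_d^*$ is $O(\Q_c^{-d})$ and its derivative is $O(d^2\Q_c^{-d})$. Summing over $j$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}\textup{(i)}]
We have $|M_{g,d}|\asymp gd^{-3}(d/2\pi)^{2g}$, and
\begin{equation}\label{eq:Lbounds}
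L\geq\log\chi\geq(p-1)\theta,\qquad L_0\leq1+2\log p\leq3(p-1).
\end{equation}
If $\theta\leq12$, then $\Lambda/h\geq dL_0$ and $d\leq Cg\theta^{-4}$ give
\[
\mathsf R_{g,d}/E_{g,d}\leq g^C(\theta/4\pi)^{2g-C}\to0.
\]
If $\theta\geq12$, then~\eqref{eq:convex} and~\eqref{eq:Lbounds} give $2g/d\geq\ell/2\geq\frac92(p-1)\geq\frac32L_0$. Hence
\[
\mathsf R_{g,d}/|M_{g,d}|\leq Cg^3(e^{2/3}/2)^{2g}\to0.
\]

It remains to compare $I_{g,d}$ with $E_{g,d}$. We may assume that $\theta$ is bounded or tends to infinity. In the first case $I_{g,d}\sim E_{g,d}$ by Lemma~\ref{lem:saddle}. In the second case $g/d\to\infty$, and~\eqref{eq:convex} gives $E_{g,d}\leq C\Q_c^{-d}(ed/\theta)^{2g}$. Together with~\eqref{eq:crude}, this shows that both terms are $o(|M_{g,d}|)$.
\end{proof}

\subsection{The closed potentials}

\begin{proof}[Proof of Theorem~\ref{thm:asym}\textup{(iii)}]
Now $\theta\leq K$ is the parameter of $\Q$. We multiply Lemma~\ref{lem:poles} by $\Q^d$ and sum over $d$. The terms $M_{g,d}$ give the polylogarithm. The error terms give at most
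\[
Cg\,(2g)!\,(1+1/\ell)\,(4\pi\ell)^{-2g}.
\]
For $\theta\leq12$, this is at most $g^C(\theta/4\pi)^{2g-C}\cE_g=o(\cE_g)$, because $A\leq\theta\ell$. For $\theta\geq12$ it is $o(\Gamma(2g-1)|2\pi t|^{-2g})$, because~\eqref{eq:Lbounds} gives $2\ell-|t|\geq L-2L_0-\pi>2$.

By~\eqref{eq:crude} and Stirling's formula, the terms $I_{g,d}\Q^d$ with $d<g/K'$ sum to $o(\cE_g)$ if the constant $K'$ is large enough in terms of $K$. For $d\geq g/K'$, Lemma~\ref{lem:saddle} allows us to replace $I_{g,d}$ by $E_{g,d}$.

Regard $d$ as a real variable and write $E_{g,d}\Q^d=P(d)e^{H(d)}$, where
\[
H(d)=\Lambda(hd)/h-2g\log h-dL(\theta),\qquad h=\theta_{g,d}/d .
\]
This expression is stationary in $h$, and $\partial\log\theta_{g,d}/\partial\log d=-2g/\sigma^2\in[-1,0)$. Hence
\[
H'(d)=L(\theta_{g,d})-L(\theta),\qquad H''(d)=-\frac{2g}{d^2}\Bigl(1+\frac{2g}{\sigma^2}\Bigr).
\]
The maximum of $H$ is at $d_0=2g\theta/A$, where $h=A/2g$. We may assume that $d_0\geq2g/K'$. The formula for $H''$ gives $H(xd_0)-H(d_0)\leq-2g(x-1-\log x)$. For $d\geq g/K'$, both $\log P$ and $d^2H''/g$ are uniformly Lipschitz in $\log d$, by~\eqref{eq:small}. The width $d_0/\sqrt g$ of the peak tends to infinity. So Laplace's method applies uniformly in $\theta$, and the sum is asymptotic to
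\[
P(d_0)e^{H(d_0)}\sqrt{\frac{2\pi}{|H''(d_0)|}}
=\frac{(A/2g)^{5/2-2g}\,e^{-2g}}{4\pi\sinh^2(\theta/2)\sqrt{2g\chi'}}\sim\cE_g .
\]
Here we used $L'=\bq\Delta\chi'$.

Finally, $\operatorname{Li}_{3-2g}(e^{-t})=(2g-3)!\sum_{k\in\mathbb Z}(t+2\pi\ri k)^{2-2g}$. So the polylogarithmic term in the theorem is $O(\Gamma(2g-1)|2\pi t|^{-2g})$. For fixed $\Q$ it has exactly this size for infinitely many $g$, since $\cos((2g-2)\arg t)$ does not tend to zero. This proves the last assertion.
\end{proof}

\subsection{Uniformity of the double-scaling limit}

\begin{proof}[Proof of Theorem~\ref{thm:ds}\textup{(i)}]
Put $\nu=1+p^{-2}$. From $\chi=(p^2-\Delta)/(1-\Delta)$ and $\rd L=\Delta\,\rd\log\chi$, we find
\begin{gather*}
\frac{\rd L}{\rd\Delta}=(1-p^{-2})\Delta\bigl(1+\nu\Delta+O(\Delta^2)\bigr),\\
\theta=\frac{\sqrt{12\Delta}}p\Bigl(1+\frac3{10}\nu\Delta+O(\Delta^2)\Bigr).
\end{gather*}
Integrating $\rd A=\theta\,\rd L$ gives
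\begin{equation}\label{eq:ADelta}
\frac{25A^2}{48}=\frac{(p^2-1)^2}{p^6}\Delta^5\Bigl(1+\frac{13}7\nu\Delta+O(\Delta^2)\Bigr).
\end{equation}
By~\eqref{eq:GXZ}, it follows that $A^{2g-2}F_g\to(48/25)^{g-1}F_g^{\mathrm{grav}}$ for each fixed $g$.

For small $\theta$ we have $A<\pi|t|$. Theorem~\ref{thm:asym}(iii) then gives
\[
A^{2g-2}F_g=(1+o(1))\,\Gamma(2g-\tfrac52)\,\varpi(\theta),\qquad
\varpi=\frac{\sqrt A}{4\pi\sinh^2(\theta/2)\sqrt{2\pi\chi'}},
\]
as $g\to\infty$, uniformly in $\theta$. The function $\varpi$ has a positive limit $\varpi(0)$. Letting $\theta\to0$ first, we get $(48/25)^{g-1}F_g^{\mathrm{grav}}\sim\Gamma(2g-\frac52)\varpi(0)$. So the ratio in the theorem tends to $1$ whenever $g\to\infty$ and $\theta\to0$, at any relative rate. Together with the case of bounded $g$, this proves the uniform limit.

The constant term satisfies $|\N_{g,0}|\leq C(2g)!\,(2\pi)^{-4g}$, by the Bernoulli number formula recalled in~\cite[Section~1.1]{GXZ26}. So it is negligible uniformly in $g$. By~\eqref{eq:GXZ} and~\eqref{eq:ADelta},
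\[
\frac{\cP_g(\Delta)}{\cP_g(0)}=(1+o(1))\Bigl(1+\frac{13}7\nu\Delta+O(\Delta^2)\Bigr)^{1-g}
\]
as $\Delta\downarrow0$, uniformly in $g\geq2$. This tends to $1$ if and only if $g\Delta\to0$.
\end{proof}

\section*{List of notations}
{\small
\noindent\begin{tabular}{@{}p{0.22\textwidth}p{0.74\textwidth}@{}}
$\Q$, $\bq$, $\q$ & A-model coordinate, B-model coordinate, and $e^\hbar$.\\
$Y$, $\Psi$, $T$, $W$ & Series in the mirror equations at finite coupling.\\
$Y_d,U_d,V_d,Z_d$ & Coefficients of $\Q^d$ in $Y$, $\log Y$, $\log Z$ and $Z$.\\
$\chi$, $L$, $A$ & Functions of $\theta$ defined in~\eqref{eq:theta}.\\
$\ell$, $\Lambda$, $\Lambda_0$ & $\ell=\log(\Q_c/\Q)$, and the primitives of $L$ and $\ell$.\\
$\Phi$, $\xi$ & Scaling function and its variable $\gamma\hbar^2d^{5/2}$.\\
$E_{g,d}$, $M_{g,d}$, $\varphi^f_k$ & Instanton term, multiple-cover term, and boundary factors.
\end{tabular}}

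\end{document}
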